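\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,microtype,enumitem,hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\setlist[itemize]{leftmargin=*,itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\lp}{\ell_A^p}
\newcommand{\E}{\mathbb E}

\title[A short construction of non-exact zero sets]{A short construction of non-exact zero sets for functions with $p$-summable Taylor coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

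\begin{document}

\begin{abstract}
Abakumov, Chalendar, and Poltoratski recently proved that, for $1\le p<2$, a
subset of the zeros of a function in $\ell_A^p$ need not be the full set of
zeros of any function in that space. They gave one construction for $1<p<2$
and another for $p=1$, both based on quadratic characters. We give a short
elementary proof of their theorem in a stronger form: one set, accumulating
only at the point $1$, works for all $1\le p<2$ at once. The proof rests on
the sub-mean value inequality, a random choice of signs, and Rouch\'e's
theorem.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
\subsection{Coefficient spaces and their zeros}
Denote by $\D$ the open unit disk and by $\T$ its boundary. For
$1\le p<\infty$, the space $\lp$ consists of the functions
$f(z)=\sum_{j\ge0}a_jz^j$ on $\D$ for which
\[
 \|f\|_p=\Bigl(\sum_{j\ge0}|a_j|^p\Bigr)^{1/p}<\infty.
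\]
These spaces increase with $p$, starting from the analytic Wiener algebra
$\ell_A^1$ and passing through the Hardy space $\ell_A^2=H^2$.

Let $Z(f)$ be the set of zeros of $f$ in $\D$, with multiplicities ignored.
In the terminology of~\cite{ACP}, the \emph{exact zero sets} for a space $X$
are the sets $Z(f)$ with $f\in X\setminus\{0\}$, and the \emph{zero sets} for
$X$ are their subsets. For $H^2$, both classes consist of the sets $W$ that
satisfy the Blaschke condition $\sum_{w\in W}(1-|w|)<\infty$;
see~\cite[Chapter~2]{Du}. The two classes also agree in the Bergman
spaces~\cite{Ho} and, by Carleson's formula~\cite{Car}, in the Dirichlet
space. In each case the unwanted zeros can be divided out.

Division is more delicate in the coefficient spaces: Gurarii~\cite{Gu} showed
that $\ell_A^1$ is not stable under removal of inner factors. For zeros of
functions in $\lp$, and their description by extremal problems, see the work
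of Cheng, Mashreghi, and Ross~\cite{CMR,CMRbook}.

\subsection{One non-exact zero set for all exponents}
Non-exact zero sets for $\lp$, $1\le p<2$, were discovered by Abakumov,
Chalendar, and Poltoratski~\cite[Theorem~1]{ACP}. We know of no other proof
of their result. Our aim is to give a simple proof of the following form of it.

\begin{maintheorem}[A common non-exact zero set]\label{main}
There are a function $F\in\ell_A^1$, with $F(0)=1$ and all zeros in $\D$
simple, and a Blaschke set $W\subset Z(F)$, with the following properties.
\begin{enumerate}
\item If $1\le p<2$, then no $g\in\lp$ satisfies $Z(g)=W$.
\item The set $W$ accumulates at $1$ and nowhere else.
\item The set $W$ is an exact zero set for the disk algebra $A(\D)$, for
$H^\infty$, and for every $\lp$ with $p\ge2$.
\end{enumerate}
\end{maintheorem}

The theorem of~\cite{ACP} has two parts, proved there as Theorems~7.4
and~8.2. The first gives a set of zeros of a function in $\bigcap_{p>1}\lp$
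that is non-exact for all $1<p<2$. That set accumulates everywhere on $\T$,
so it is not a zero set for $\ell_A^1$. The second gives a different set,
accumulating only at $1$, for $p=1$. Since $\ell_A^1\subset\bigcap_{p>1}\lp$,
the pair $(F,W)$ in Theorem~\ref{main} has every property required in either
part. The results of~\cite{ACP} on exact polygons and on unions of zero sets
are not considered here.

\subsection{Methods and organization}
The plan of the proof comes from~\cite{ACP}. One starts with many zeros at
distance about $1/n$ from $\T$ and keeps an irregular half of them. A function
in $\lp$ that vanishes on this half is small on the other half, and a
logarithmic estimate shows that it then has further zeros. The idea of
producing the initial zeros near $1$ by a lacunary series and Rouch\'e's
theorem is also theirs; Lemma~\ref{lem:series} is a variant
of~\cite[Lemma~8.3]{ACP}. The simplification comes from two changes.
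\begin{itemize}
\item We choose the half by random signs $\varepsilon_w$ and estimate the form
$\sum_w\varepsilon_w|g(w)|^2$ directly. This works for any suitably separated
points, whereas the Legendre symbols of~\cite{ACP} require the vertices of a
regular polygon. Thus we need no finite Fourier or Clark transforms, Gauss
sums, or character sums over intervals. The exact polygon products used there
for $p>1$, and the localization and approximation by polygons used for $p=1$,
disappear as well.
\item We apply the sub-mean value inequality to
$\log^-|g|=\max(0,-\log|g|)$, which is subharmonic wherever $g\ne0$. This one
step replaces the estimates of local maxima, Harnack's inequality, and the
averaging over Clark measures.
\end{itemize}

The devices themselves are classical. Summing sub-mean inequalities over
disjoint disks is the argument of Plancherel and P\'olya. Random signs have
long been used to make exponential sums uniformly small~\cite{SZ}; we need
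only the sixth-moment case of Khinchin's inequality, which we prove. Splitting
coefficients by size is the truncation from Marcinkiewicz interpolation.
Lemma~\ref{lem:half} is an elementary relative of a principle from compressed
sensing, that a vector in a small $\ell^p$ ball is nearly determined by a
random set of its Fourier samples~\cite{CT}. No result of these papers, or
of~\cite{ACP}, is used below.

Section~\ref{sec:prelim} contains the sub-mean estimates.
Section~\ref{sec:half} treats a single scale, and
Section~\ref{sec:construction} constructs $F$ and $W$.

\section{Analytic preliminaries}\label{sec:prelim}
Let $D(w,r)$ be the open disk with center $w$ and radius $r$. For an integer
$n\ge8$, call a finite set $\Lambda$ an \emph{$n$-layer} if the disks
$D(w,1/n)$, $w\in\Lambda$, are pairwise disjoint and lie in the annulus
\[
 A_n=\{z:1-6/n<|z|<1-1/n\}.
\]
Every subset of an $n$-layer is an $n$-layer.

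\begin{lemma}[Sums over a layer]\label{lem:mean}
Let $\Lambda$ be an $n$-layer and $g\in H^2$. Then
\begin{equation}\label{eq:square}
 \#\Lambda\le10n,\qquad \sum_{w\in\Lambda}|g(w)|^2\le10n\|g\|_2^2.
\end{equation}
If $g(0)=1$ and $g$ has no zeros in the disks $D(w,1/n)$, $w\in\Lambda$, then
also
\begin{equation}\label{eq:log}
 \sum_{w\in\Lambda}\log^-|g(w)|\le10n\|g\|_2.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that a Borel function $u\ge0$ on $\D$ is subharmonic in each of these
disks and has mean at most $M$ on every circle $|z|=r<1$. The area of $A_n$ is
at most $10\pi/n$, so
\[
 \sum_{w\in\Lambda}u(w)
 \le\frac{n^2}{\pi}\sum_{w\in\Lambda}\int_{D(w,1/n)}u\,dA
 \le\frac{n^2}{\pi}\int_{A_n}u\,dA\le10nM.
\]
The choices $u=1$ and $u=|g|^2$ give~\eqref{eq:square}. For~\eqref{eq:log}
take $u=\log^-|g|$. On each circle the mean of $\log|g|$ is at least
$\log|g(0)|=0$. Hence the mean of $\log^-|g|$ is at most that of
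$\log^+|g|\le|g|$, and so at most $\|g\|_2$.
\end{proof}

\section{Vanishing on half of a layer}\label{sec:half}
In this section we show that zeros on a well-chosen part of a layer force
zeros near the remaining points. For $1\le p<2$ put $\gamma=(2-p)/30>0$.

\subsection{Selection by random signs}
\begin{lemma}[Small values at the omitted points]\label{lem:half}
Every $n$-layer $\Lambda$ has a subset $E$, with $\#E\ge\frac12\#\Lambda$,
such that
\[
 \sum_{w\in E}|g(w)|^2\le30\,n^{1-\gamma}\|g\|_p^2
\]
for all $1\le p<2$ and all $g\in\lp$ that vanish on $\Lambda\setminus E$.
\end{lemma}
\begin{proof}
Let $\varepsilon_w=\pm1$, $w\in\Lambda$, be independent symmetric random
signs, and define
\[
 S(f,h)=\sum_{w\in\Lambda}\varepsilon_wf(w)\overline{h(w)}.
\]
Expand $|S(z^j,z^k)|^6$ as a sum over $(w_1,\dots,w_6)\in\Lambda^6$. A term has
expectation zero unless the $w_i$ can be matched in three pairs of equal
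points. There are $15$ matchings, so at most $15(\#\Lambda)^3\le15(10n)^3$
terms remain, each of modulus at most $(1-1/n)^{6(j+k)}$. Since
$\sum_{j\ge0}(1-1/n)^{6j}\le n$,
\[
 \E\sum_{j,k\ge0}|S(z^j,z^k)|^6\le15(10n)^3n^2\le(10n^{5/6})^6.
\]
We can therefore fix signs for which $|S(z^j,z^k)|\le10n^{5/6}$ for all
$j,k\ge0$. Then
\begin{equation}\label{eq:twobounds}
 |S(f,h)|\le10n^{5/6}\|f\|_1\|h\|_1,\qquad
 |S(f,h)|\le10n\|f\|_2\|h\|_2.
\end{equation}
The first bound follows by expanding $f$ and $h$ in Taylor series, and the
second from Cauchy--Schwarz and~\eqref{eq:square}. Let
$E=\{w:\varepsilon_w=1\}$. Reversing all signs if necessary, we have
$\#E\ge\frac12\#\Lambda$.

Now let $g=\sum a_jz^j$ vanish on $\Lambda\setminus E$. We may assume
$\|g\|_p=1$, so that $\|g\|_2\le1$. Put $t=n^{-1/15}$ and write $g=f+h$, where
$f$ collects the terms with $|a_j|>t$. Then $\|f\|_2\le1$ and
\[
 \|f\|_1\le t^{-1}\sum_j|a_j|^2\le n^{1/15},\qquad
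 \|h\|_2^2\le t^{2-p}\sum_j|a_j|^p=n^{-2\gamma}.
\]
By~\eqref{eq:twobounds},
\[
 \sum_{w\in E}|g(w)|^2=S(g,g)=S(f,f)+S(f,h)+S(h,g)
 \le10n^{29/30}+20n^{1-\gamma}.
\]
This proves the lemma, because $\gamma\le1/30$.
\end{proof}

\subsection{Counting the zero-free disks}
\begin{proposition}[Forced zeros]\label{prop:forced}
Let $\Lambda$ and $E$ be as in Lemma~\ref{lem:half}. Suppose that $1\le p<2$
and that $g\in\lp$ vanishes on $\Lambda\setminus E$, with $g(0)=1$. Then the set
\[
 E'=\{w\in E:g\text{ has no zero in }D(w,1/n)\}
\]
has at most $Cn/\log n$ points, where $C$ depends only on $p$ and $\|g\|_p$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:half}, at most $30\,n^{1-\gamma/3}\|g\|_p^2$ points of $E'$
satisfy $|g(w)|\ge n^{-\gamma/3}$. At each of the others,
$\log^-|g(w)|>\frac\gamma3\log n$. By~\eqref{eq:log}, applied to the layer
$E'$, their number is at most $30n\|g\|_2/(\gamma\log n)$. Add the two bounds,
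and use $n^{\gamma/3}\ge\frac\gamma3\log n$ and $\|g\|_2\le\|g\|_p$.
\end{proof}

\section{A non-exact zero set for \texorpdfstring{$1\le p<2$}{1 <= p < 2}}
\label{sec:construction}
It remains to find a function in $\ell_A^1$ that vanishes on $n$-layers with
many more than $n/\log n$ points. Define integers
\[
 n_0=1,\qquad n_m=2^{\,n_{m-1}^3},\qquad K_m=n_m/n_{m-1}^2\quad(m\ge1).
\]
We use only the following properties of their growth:
\begin{equation}\label{eq:growth}
 n_{m+1}\ge n_m^2,\qquad \frac{2^m}{n_{m-1}}\to0,\qquad
 \frac{K_m\log n_m}{n_m}=n_{m-1}\log2\to\infty.
\end{equation}

\subsection{A lacunary series with large layers of zeros}
\begin{lemma}\label{lem:series}
There is $F\in\ell_A^1$, with $F(0)=1$ and all zeros in $\D$ simple, such that
for every large $m$ the set $Z(F)$ contains an $n_m$-layer $\Lambda_m$ of
$K_m$ points, all within distance $7/n_{m-1}^2$ of $1$.
\end{lemma}
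\begin{proof}
Put
\[
 Q(x)=x(1-x)(x-e^{-4}),\qquad G(z)=\sum_{j\ge1}2^{-j}Q(z^{n_j}),\qquad
 F(z)=1-z+\tau G(z).
\]
Here $\tau>0$ is chosen so that $-1/\tau$ is not one of the countably many
critical values of $G(z)/(1-z)$ in $\D$. This makes all zeros of $F$ in $\D$
simple. Clearly $F\in\ell_A^1$ and $F(0)=1$.

Write $n=n_m$ and $N=n_{m-1}$. For integers $0\le k<K_m$ and complex $s$ with
$|s|\le1$, consider
\[
 z=z_k(s)=\exp\frac{2\pi ik-4+s}{n},\qquad\text{so that}\quad z^n=e^{s-4}.
\]
The exponential is $1$-Lipschitz on the closed left half-plane, so
$|1-z|\le(2\pi k+5)/n\le7/N^2$. Every power $z^{n_j}$ with $j\ne m$ is close to
$1$ or to $0$:
\[
 |1-z^{n_j}|\le n_j|1-z|\le7/N\quad(j<m),\qquad
 |z^{n_j}|\le e^{-3n_j/n}\le e^{-3n}\le1/N\quad(j>m).
\]
Since $|Q(x)|\le2|x|\,|1-x|$ on $\overline\D$, we get $|Q(z^{n_j})|\le14/N$ for
all $j\ne m$. Consequently
\[
 \left|\frac{2^m}{\tau}F(z_k(s))-Q(e^{s-4})\right|
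 \le\left(\frac7\tau+14\right)\frac{2^m}{N}\longrightarrow0
 \qquad(m\to\infty),
\]
uniformly in $k$ and $s$. In the disk $|s|\le1$, the function $Q(e^{s-4})$
vanishes at $s=0$ and nowhere else. By Rouch\'e's theorem, for all large $m$
and all $0\le k<K_m$, the function $F$ has a zero $w_k=z_k(s_k)$ with $|s_k|<1$.

The Lipschitz bound gives $|w_k-z_k(0)|<1/n$, and hence
$D(w_k,1/n)\subset D(z_k(0),2/n)$. The points $z_k(0)$ are distinct vertices of
a regular $n$-gon centered at $0$. For large $m$, its radius $e^{-4/n}$ lies
between $1-4/n$ and $1-3/n$, and its side $(2\pi+o(1))/n$ exceeds $4/n$. The
disks $D(z_k(0),2/n)$ are then disjoint and lie in $A_n$. Thus
$\Lambda_m=\{w_k:0\le k<K_m\}$ is the required layer.
\end{proof}

\subsection{The non-exact subset}
\begin{proof}[Proof of Theorem~\ref{main}]
Take $F$ and the layers $\Lambda_m$, $m\ge m_0$, from Lemma~\ref{lem:series},
with $m_0\ge2$. The annuli $A_{n_m}$ are pairwise disjoint, since
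$n_{m+1}\ge6n_m$. Choose $E_m\subset\Lambda_m$ by Lemma~\ref{lem:half}, and set
\[
 W=\bigcup_{m\ge m_0}(\Lambda_m\setminus E_m)\subset Z(F).
\]
This set does not depend on $p$. It is a Blaschke set because $F$ is bounded.

(1) Suppose that $Z(g)=W$ for some $g\in\lp$, $1\le p<2$. Since $0\notin W$, we
may assume $g(0)=1$. For $w\in E_m$, the disk $D(w,1/n_m)$ lies in $A_{n_m}$
and contains no other point of $\Lambda_m$. It therefore misses $W$, so $g$ has
no zero there. Proposition~\ref{prop:forced} gives
\[
 \frac{K_m}{2}\le\#E_m\le\frac{Cn_m}{\log n_m}\qquad(m\ge m_0),
\]
with $C$ independent of $m$. This contradicts~\eqref{eq:growth}.

(2) The set $W$ is infinite, since otherwise a polynomial would violate~(1).
The finite sets $\Lambda_m$ converge to $1$, so $1$ is the unique accumulation
point of $W$.

(3) Let $B$ be the Blaschke product of $W$. By~(2), it extends analytically
across $\T\setminus\{1\}$. As $|B|\le1$ in $\D$, the function $(1-z)B(z)$
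extends continuously to $\overline\D$, and its set of zeros in $\D$ is $W$.
Finally, $A(\D)\subset H^\infty\subset H^2\subset\lp$ for $p\ge2$.
\end{proof}

\begin{remark}[The number of extra zeros]
Let $1\le p<2$, and let $g\in\lp$ be any nonzero function vanishing on $W$.
Divide $g$ by its first nonzero Taylor term and apply
Proposition~\ref{prop:forced}. It follows that the proportion of points
$w\in E_m$ for which $g$ has a zero in $D(w,1/n_m)$ is $1-O(1/n_{m-1})$. So $g$
has a zero near almost every point that was deleted from the layers. For the
sets of~\cite{ACP}, the conclusion stated there (Remark~7.6 and the end of
Section~8) is at least one extra zero at each large level.
\end{remark}

\end{document}
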